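# Quantitative homogenization of the Hele-Shaw problem in periodic and random space-time media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Požár proved that the Hele-Shaw problem with free boundary law $V=g(x/\varepsilon,t/\varepsilon)|Du|$ homogenizes when $g$ is periodic. He left open the continuity of the effective velocity, the rate of convergence, and the random case. We prove homogenization, in every dimension $n\ge2$, for all stationary Lipschitz media with a finite range of dependence in time. This class contains the periodic media. For Hölder boundary data that increase at a positive rate, the rate of convergence is algebraic. The effective velocity has modulus of continuity $1/|\log s|$. This is optimal already for periodic media, so Hölder continuity fails in general. We also show that homogenization can fail in stationary ergodic space-time media.

## 1. Introduction

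Let $n\ge 2$. In $\Omega\times(0,T]$ we consider
$$\Delta u^\varepsilon=0\ \text{ in }\{u^\varepsilon>0\},\qquad V=g(x/\varepsilon,t/\varepsilon)\,|Du^\varepsilon|\ \text{ on }\partial\{u^\varepsilon>0\},\tag{1.1}$$
where $V$ is the outer normal velocity. The homogenized problem is
$$\Delta u=0\ \text{ in }\{u>0\},\qquad V=r(Du)\ \text{ on }\partial\{u>0\}.\tag{1.2}$$

The *data* are those of [P]:

- $\Omega\subsetneq\mathbb R^n$ is a domain with compact Lipschitz boundary.
- The initial wet set $\Omega_0\supset\Omega^c$ is open with $C^{1,1}$ boundary, and $\Omega\cap\Omega_0$ is bounded. The closure of each component of $\Omega\cap\Omega_0$ meets $\partial\Omega$. (This is implicit in [P], where the initial pressure is positive on $\Omega\cap\Omega_0$.)
- The boundary pressure $\psi\in C(\partial\Omega\times[0,T])$ is positive and strictly increasing in $t$.

Solutions of (1.1) and (1.2) are viscosity solutions. We always take the lower semicontinuous representative.

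### Previous results

For time-independent media, Kim proved periodic homogenization by viscosity methods [K2] and obtained an algebraic rate [K3]. Kim and Mellet [KM] treated stationary ergodic media by reduction to an obstacle problem. Turanova and Zhang [TZ1] treated time-independent random media with interior oscillation in one dimension.

When $g$ depends on both $x$ and $t$, the reduction to an obstacle problem is lost. To my knowledge, the best result in that case is still Požár's [P, Theorem 1.2]; see also the review of the literature in [TZ2]. It says that for positive, Lipschitz, $\mathbb Z^{n+1}$-periodic $g$, the solutions of (1.1) converge to the solution of (1.2) in the sense of half-relaxed limits, and the free boundaries converge in Hausdorff distance. It gives no rate, and $r$ is only shown to be semicontinuous.

The open problems listed in [P] include continuity or Hölder continuity of $r$, a rate of convergence, and random media without variational structure. The first is restated in [PP] and the last in [PV].

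### New results

Let $g$ be a random field on $\mathbb R^n\times\mathbb R$ satisfying:

- **(H1)** $0<m\le g\le M$ and $g$ is $L$-Lipschitz, with deterministic $m,M,L$.
- **(H2)** The law of $g$ is invariant under translations by $\mathbb Z^{n+1}$.
- **(H3)** For some integer $d\ge1$, the restrictions of $g$ to $\{t\le0\}$ and $\{t\ge d\}$ are independent.

No mixing or ergodicity in space is assumed. A deterministic periodic medium satisfies (H2) and (H3) trivially.

**Theorem 1.** *Assume (H1)–(H3). There are a deterministic function $r$, nondecreasing along rays from the origin, with $m|q|\le r(q)\le M|q|$, and a random variable $\varepsilon_*>0$ with*
$$\mathbb P(\varepsilon_*<\varepsilon)\le C\exp(-c\,\varepsilon^{-1/48}),$$
*both independent of the data, such that the following hold.*

*(a) For every $A$ there is $C_A$ such that*
$$|r(q)-r(q')|\le \frac{C_A}{\log(1/|q-q'|)}\qquad\text{if } |q|,|q'|\le A,\quad 0<|q-q'|\le\tfrac12 .$$

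*(b) For all data and every $\sigma>0$ there is a deterministic $\varepsilon_1>0$ such that, for $\varepsilon\le\min(\varepsilon_*,\varepsilon_1)$,*
$$u^\varepsilon(x,t)\le u(x,t+\sigma),\qquad u(x,t)\le u^\varepsilon(x,t+\sigma)\qquad(x\in\Omega,\ 0\le t\le T-\sigma).\tag{1.3}$$
*Every point of either free boundary with $t<T-\sigma$ is then within distance $\sigma$ of the other free boundary. In particular, almost surely $u^\varepsilon\to u$ on $\{t<T\}$ in the sense of half-relaxed limits, and uniformly on compact sets of continuity points of $u$.*

*(c) Suppose also that $\psi$ is Hölder continuous in $x$, uniformly in $t$, and that $\psi(x,t+s)-\psi(x,t)\ge c_0s$ for some $c_0>0$ and all $s>0$. Then there are deterministic $C,\varepsilon_1>0$ such that (1.3) holds for all $\varepsilon\le\min(\varepsilon_*,\varepsilon_1)$ with*
$$\sigma=C\varepsilon^{\gamma/12}.$$
*Here $\gamma\in(0,1]$ depends only on $\Omega$ and the Hölder exponent of $\psi$. If $\partial\Omega\in C^2$ and $\psi(\cdot,t)$ is bounded in $C^2$, then $\gamma=1$.*

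**Theorem 2.** *For periodic $g$, the function $r$ coincides with the effective velocity of [P]. For $g(x,t)=1+\operatorname{dist}(x_1-t,\mathbb Z)$,*
$$r(-e_1)=1,\qquad r(-ae_1)=1+\frac{a}{2\log\frac{3a-2}{2a-2}}\quad(a>1).$$
*Thus the modulus in Theorem 1(a) is optimal, and $r$ need not be Hölder continuous.*

**Theorem 3.** *There are smooth data and an $\mathbb R^{n+1}$-stationary field $g$ satisfying (H1), mixing in the sense of ergodic theory, with the following property. On a fixed nonempty open subset of $\Omega\times(0,T)$, almost surely, $u^\varepsilon=0$ along one sequence $\varepsilon\to0$ and $u^\varepsilon\ge c>0$ along another.*

Parts (a) and (c) of Theorem 1 are new even for periodic media. I do not claim that the exponent in (c) is optimal.

### Method and credits

The transform $w=\int_0^tu$ of Baiocchi and Elliott–Janovský [EJ] no longer solves an obstacle problem. It does satisfy a Kato-type inequality (Lemma 3.1), which yields comparison in half-spaces and a local comparison principle of the kind used in [K2, P]. A related enthalpy formulation appears formally in [PP].

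Arrival times concentrate by the martingale method of Kesten [Ke], developed for Hamilton–Jacobi equations in [ACS, AC, DSZ]. It applies here because the flow in the medium $M$ is a time change of the flow in the medium $m$.

The modulus of $r$ comes from a nonlinear time change like that of [P, Appendix B], iterated in expectation. Logarithmic estimates are known for scalar ODEs and rotation numbers [IM, GK].

Section 6 is a quantitative form of the comparison arguments of Kim [K1] and Cardaliaguet–Ley [CL]. Theorem 3 adapts Ziliotto's idea of rare long obstacles [Z]; see [BL] for related ODE examples.

**Notation.** For a unit vector $\nu$ we write $z=x\cdot\nu$, $x'=x-z\nu$, $z^-=\max(-z,0)$, $H_b=\{z<b\}$ and $r(a,\nu)=r(-a\nu)$. We put $g_s=g(\cdot,s+\cdot)$ and $\Lambda=\max(1,L/m)$, so that $|\partial_t\log g|\le\Lambda$. Constants $c,C$ depend only on $n,m,M,L,d$, and on the data when data are present.

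## 2. Viscosity solutions

Let $F(x,t,q)$ be either $g(x/\varepsilon,t/\varepsilon)|q|$ or $r(q)$, where $r$ is continuous, nondecreasing along rays, and between $m|q|$ and $M|q|$. Let $u^*$ denote the upper semicontinuous envelope of $u$, and $\Sigma(u)$ the space-time closure of $\{u>0\}$.

By the definitions in [P, §2], a bounded lower semicontinuous $u\ge0$ is a viscosity solution if the following hold at points $(x_0,t_0)\in\Omega\times(0,T]$, for all $\varphi\in C^{2,1}$.

- **(S1)** The set $\{u(\cdot,t)>0\}$ increases with $t$. If $(x_0,t_0)\in\Sigma(u)$, then it is a limit of points of $\{u>0\}\cap\{t<t_0\}$.
- **(S2)** Suppose $u^*-\varphi$ has a local maximum in $\Sigma(u)\cap\{t\le t_0\}$ at $(x_0,t_0)$, and $\Delta\varphi<0$ there. Then at that point $u^*=0$, and either $D\varphi=0$ or $\varphi_t\le F(x_0,t_0,D\varphi)|D\varphi|$.
- **(S3)** Suppose $u-\varphi$ has a local minimum in $\{t\le t_0\}$ at $(x_0,t_0)$, and $\Delta\varphi>0$ there. Then at that point $u=0$, and either $D\varphi=0$ or $\varphi_t\ge F(x_0,t_0,D\varphi)|D\varphi|$.

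We use the following facts from [P, Theorem 1.1 and its proof in §2.2].

- **(V1)** There is a unique such solution that is continuous at the parabolic boundary, equals $\psi$ on $\partial\Omega$, and has initial positivity set $\Omega\cap\Omega_0$. It is nondecreasing in $t$, and hence left-continuous in $t$.
- **(V2)** $u^*(\cdot,t)$ is subharmonic in $\Omega$, and $u(\cdot,t)$ is superharmonic where it is positive.
- **(V3)** For a constant $C$ depending only on $m,M$ and the data, $\{u(\cdot,t)>0\}\subset B_C$ for all $t$, and
$$\Omega\cap(\Omega_0+B_{t/C})\subset\{u(\cdot,t)>0\}\subset\Omega_0+B_{Ct}\qquad(0<t\le1/C).$$

Let $h_\pm(\cdot,t)$ be harmonic in $\Omega\cap\Omega_0$ and equal to $\psi(\cdot,t)$ on $\partial\Omega$, with $h_-=0$ and $h_+=\max\psi$ on $\partial\Omega_0$. By (V2), $u^*\le\max\psi$ and $h_-\le u\le u^*\le h_+$. So there is a modulus of continuity $\omega$, depending only on the data, such that
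$$\psi(\hat x,t)-\omega(|x-\hat x|)\le u(x,t)\le u^*(x,t)\le\psi(\hat x,t)+\omega(|x-\hat x|)\qquad(\hat x\in\partial\Omega).\tag{2.1}$$
Under the hypotheses of Theorem 1(c), standard boundary barriers give $\omega(s)=Cs^\gamma$, with $\gamma$ as stated there.

**Lemma 2.1.** *Let $u$ solve (1.2), let $(x_0,t_0)\in\Omega\times(0,T]$, and let $a,V>0$.*

*(i) If $(x_0,t_0)\in\Sigma(u)$ and $u(x_0+x,t_0+t)\le a(Vt-z+o(|x|+|t|))_+$ for $t\le0$, then $V\le r(a,\nu)$.*

*(ii) If $u(x_0,t_0)=0$ and $u(x_0+x,t_0+t)\ge a(Vt-z-o(|x|+|t|))_+$ for $t\le0$, then $V\ge r(a,\nu)$.*

*Proof.* The functions $u_h=h^{-1}u(x_0+hx,t_0+ht)$ also solve (1.2). We work in $\bar B_1\times[-1,0]$, write $s=Vt-z$, and let $o(1)$ refer to $h\to0$.

(i) Take $a'>a$, $V'<V$ and $\varphi=a'(V't-z)-\beta(nz^2-|x'|^2)$, so that $\Delta\varphi=-2\beta<0$. On $\Sigma(u_h)\cap\{t<0\}$ we have $s\ge-o(1)$ and $u_h^*\le as+o(1)$. Hence on that set
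$$\varphi-u_h^*\ge c(|z|+|t|)-\beta nz^2+\beta|x'|^2-o(1),$$
with $c>0$ independent of $\beta$. For small $\beta$ and then small $h$, the right side has a positive lower bound on the parabolic boundary.

By (S1) there are points $(x_j,t_j)\in\Sigma(u_h)$ with $t_j<0$ that tend to $(0,0)$. For large $j$, the maximum of $u_h^*-\varphi$ over $\Sigma(u_h)\cap\{t\le t_j\}$ is therefore attained off the parabolic boundary. There (S2) gives $a'V'\le r(D\varphi)|D\varphi|$, with $D\varphi=-a'\nu+O(\beta)$. Let $\beta\to0$, $a'\to a$ and $V'\to V$.

(ii) Take $0<a'<a$, $V'>V$ and $\varphi=a'(V't-z)+\beta(nz^2-|x'|^2)$. Since $as_+-a's\ge c|s|$, the function $u_h-\varphi$ satisfies the lower bound displayed above. It vanishes at $(0,0)$. Apply (S3) at its minimum and pass to the limit as before. ∎

## 3. Weak solutions

In this section $g$ is a deterministic function satisfying (H1).

Let $D_0\subset U$ be open sets. Consider continuous functions $w\ge0$ on $U\times[0,t_1]$ that are convex in $t$ and vanish at $t=0$. The left derivative $u=\partial_t^-w$ is called the *pressure*. We require it to be bounded on $K\times(0,t_1]$ for each compact $K\subset U$. Put
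$$\theta(x)=\max\{t:w(x,t)=0\},\qquad D_t=\{w(\cdot,t)>0\}=\{u(\cdot,t)>0\}=\{\theta<t\}\quad(t>0).$$
Suppose that for all $t>0$ we have $D_0\subset D_t$ and, in distributions,
$$\Delta w(\cdot,t)=\kappa\,\mathbf 1_{D_t\setminus D_0},\tag{3.1}$$
where $\kappa(x)\ge0$ is bounded and independent of $t$. We call $w$ a *weak solution* if $\kappa(x)=1/g(x,\theta(x))$ on $D_{t_1}\setminus D_0$. It is a *weak subsolution* if "$\ge$" holds there, and a *weak supersolution* if "$\le$" holds. For a smooth expanding front, $\kappa=|Du|/V$, evaluated at the arrival time.

We record four elementary properties.

**Restarting.** If $w$ is a weak solution, then $w(\cdot,s+\cdot)-w(\cdot,s)$ is a weak solution in the medium $g_s$, with initial set $D_s$ and arrival time $(\theta-s)_+$.

**The pressure.** The function $u(\cdot,t)$ is the increasing limit, as $s\uparrow t$, of the quotients $(w(\cdot,t)-w(\cdot,s))/(t-s)$. These are continuous, subharmonic, harmonic in $D_s$, and zero off $D_t$. So $u$ is lower semicontinuous, and $u(\cdot,t)$ is harmonic in $D_t$. Upper bounds for $u$ by the maximum principle are always obtained through these quotients.

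**Nondegeneracy.** For a weak solution,
$$x\in\overline{D_t},\quad \bar B_\rho(x)\subset U\setminus D_0\quad\Longrightarrow\quad\max_{\bar B_\rho(x)}w(\cdot,t)\ge\frac{\rho^2}{2nM}.\tag{3.2}$$
This is Caffarelli's argument [C]. For $x\in D_t$, apply the maximum principle to $w(y,t)-|y-x|^2/(2nM)$ in $D_t\cap B_\rho(x)$. Then pass to the closure.

**Time change.** Integration by parts in (3.1) gives $\Delta\int_0^tb(s)u(\cdot,s)\,ds=b(\theta)\kappa\mathbf 1_{D_t\setminus D_0}$ for $b\in C^1$. So if $s(t)$ is smooth with $s(0)=0$ and $s'>0$, then $\lambda u(x,s(t))$, for $\lambda>0$, is the pressure of a function satisfying (3.1) with
$$\tilde\theta=s^{-1}(\theta),\qquad\tilde\kappa=\lambda\kappa/s'(\tilde\theta).\tag{3.3}$$

**Lemma 3.1.** *Let $w$ be a weak subsolution and $w'$ a weak supersolution with $D_0\subset D_0'$. For each $t$, the function*
$$J(x)=\int_0^te^{-\Lambda s}\,(u-u')_+(x,s)\,ds$$
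*is continuous and subharmonic in $U$, and $w(\cdot,t)-w'(\cdot,t)\le e^{\Lambda t}J$.*

*Proof.* The last inequality is clear. Continuity follows by bounded convergence, because convergence of convex functions implies a.e. convergence of their derivatives.

Divide $[0,t]$ at the points $s_k=k\tau$. Let $\chi_k,\chi_k',E_k$ be the indicator functions of $D_{s_k}$, $D'_{s_k}$ and $D_{s_k}\setminus D'_{s_k}$. Put $f_k=1/g(\cdot,s_k)$ and $Y_k=\int_{s_k}^{s_{k+1}}(u-u')\,ds$. By (3.1) and (H1),
$$\Delta Y_k\ge f_k\big[(\chi_{k+1}-\chi'_{k+1})-(\chi_k-\chi_k')\big]-C\tau I_k,\qquad I_k=(\chi_{k+1}-\chi_k)+(\chi'_{k+1}-\chi_k').$$
We have $D_{s_{k+1}}\setminus D'_{s_{k+1}}\subset\{Y_k>0\}\subset D_{s_{k+1}}$. Kato's inequality $\Delta Y_+\ge\mathbf 1_{\{Y>0\}}\Delta Y$ therefore gives
$$\Delta(Y_k)_+\ge f_k(E_{k+1}-E_k)-C\tau I_k .$$

Multiply by $e^{-\Lambda s_k}$ and sum by parts. The weights $e^{-\Lambda s_k}f_k$ are positive and nonincreasing in $k$. Also $E_0=0$ and $\sum I_k\le2$. Thus
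$$\Delta\sum_ke^{-\Lambda s_k}(Y_k)_+\ge-2C\tau.$$
Since $u$ and $u'$ are monotone in time, the sum converges to $J$ pointwise and locally boundedly as $\tau\to0$. ∎

Fix $\nu$ and $a>0$. Call $D\subset\mathbb R^n$ *admissible* if it is open and connected and $H_b\subset D\subset H_{b'}$ for some $b,b'$. A *half-space solution of slope $(a,\nu)$* is a weak solution in $\mathbb R^n\times[0,\infty)$ with admissible initial set such that, on bounded time intervals, $u-az^-$ is bounded and $u=0$ for large $z$. Half-space subsolutions and supersolutions are defined likewise.

We repeatedly use the Phragmén–Lindelöf principle: a bounded nonnegative subharmonic function on $\mathbb R^n$ that vanishes on a half-space is zero.

**Proposition 3.2.**

*(i) If $w$ is a half-space subsolution of slope $(a,\nu)$, $w'$ is a half-space supersolution of slope $(a',\nu)$, $a\le a'$ and $D_0\subset D_0'$, then $u\le u'$.*

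*(ii) Each admissible $D$ is the initial set of a unique half-space solution of slope $(a,\nu)$. Its wet sets, denoted $S^g_tD$, are admissible.*

*(iii) Suppose $g^j\to g$ locally uniformly, all satisfying (H1), and $\mathbf 1_{D^j}\to\mathbf 1_D$ in $L^1_{\rm loc}$, all sets being admissible with the same $b,b'$. Then the solutions $w^j$ converge locally uniformly, and their wet sets at each time converge in $L^1_{\rm loc}$.*

*(iv) For any data there is a weak solution in $\Omega\times[0,T]$ with $D_0=\Omega\cap\Omega_0$ and bounded support, such that $u\le\max\psi$, and $h_-\le u\le h_+$ in $D_0$.*

*Proof.* In (i), the function $J$ of Lemma 3.1 is bounded and vanishes on a half-space. So $J=0$, and left-continuity gives $u\le u'$. Uniqueness in (ii) follows.

*An implicit scheme.* Fix a time horizon $T$ and let $\tau=2^{-j}T$. Given an open set $A_k$, starting from $A_0=D_0$, solve the obstacle problem
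$$v_k\ge0,\qquad\tau\Delta v_k=\frac{\mathbf 1_{\{v_k>0\}\setminus A_k}}{g(\cdot,k\tau)},$$
and put $A_{k+1}=\{v_k>0\}$.

For (iv), solve in $\Omega\cap B_R$ with values $\psi(\cdot,k\tau)$ on $\partial\Omega$ and $0$ on $\Omega\cap\partial B_R$, where $R$ is large.

For (ii), suppose $H_b\subset A_k\subset H_{b'}$. The obstacle problems for $(H_b,m)$ and $(H_{b'},M)$ have explicit ordered one-dimensional solutions with slope $a$ at $-\infty$. Both lie between $a(b-z)_+$ and $a(b'+Ma\tau-z)_+$. Solve in $B_R$ with the smaller one as boundary value. The solution lies between the two, and we let $R\to\infty$ along a subsequence.

In both cases $A_0\subset A_1$ by the strong maximum principle. The function $(v_k-v_{k+1})_+$ is subharmonic, because $v_{k+1}$ is harmonic on $\{v_k>0\}$. Hence $v_k\le v_{k+1}$. Thus $w^j(\cdot,t)=\int_0^tv_{\lfloor s/\tau\rfloor}\,ds$ has all the properties of a weak solution, except that (3.1) is only known for $t\in\tau\mathbb N$. In case (iv), (3.2) and subharmonicity keep the support away from $\partial B_R$ if $R$ is large, independently of $j$.

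*Passing to the limit.* The following argument applies both to the scheme and to the sequence in (iii). The $w^j$ have bounded Laplacians and locally bounded time derivatives. So a subsequence converges locally uniformly to some $w$, which inherits convexity and the bounds on the pressure. For $t>0$, the function $w(\cdot,t)$ is harmonic in $D_0$ and nontrivial on each component, hence positive there. Clearly $\limsup\theta^j\le\theta$.

Let $t$ be a time at which (3.1) holds for all large $j$, and let $K$ be compact. We have $\Delta w^j\to\Delta w$ weakly-$*$ in $L^\infty$, and $\Delta w(\cdot,t)=0$ a.e. on $\{w(\cdot,t)=0\}$. Therefore
$$|K\cap D^j_t\setminus D_t|\le M\int_{K\setminus D_t}\Delta w^j(\cdot,t)+|K\cap D_0^j\setminus D_0|\longrightarrow0.$$
So $\mathbf 1_{D_t^j}\to\mathbf 1_{D_t}$ in $L^1_{\rm loc}$. Such times are dense, so $\theta^j\to\theta$ locally in measure. Hence (3.1) passes to the limit at these times, and then holds at all times by continuity from the left.

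Finally, $S_t^gD$ is connected. A component not containing $H_b$ would lie in a slab. The restriction of $w(\cdot,t)$ to it, extended by zero, would contradict the Phragmén–Lindelöf principle. ∎

By comparison, restarting and (3.3),
$$S^g_{s+t}=S_t^{g_s}S^g_s,\qquad D\subset S^m_tD\subset S_t^gD\subset S_t^MD=S^m_{Mt/m}D.\tag{3.4}$$
In a constant medium $g\equiv g_0$, the solution starting from $H_b$ has pressure $a(b+g_0at-z)_+$.

**Proposition 3.3.** *The pressure of any weak solution satisfies (S1)–(S3) with $F=g|q|$. Consequently, $u^\varepsilon$ is the pressure of the weak solution given by Proposition 3.2(iv) in the medium $g(\cdot/\varepsilon,\cdot/\varepsilon)$.*

*Proof.* Let $(x_0,t_0)\in\Sigma(u)$. Then $x_0\in\overline{D_{t_0}}$. This is trivial if $x_0\in\overline{D_0}$ or if $t_0$ is the final time. Otherwise, apply (3.2) at times $t\downarrow t_0$. Since $D_{t_0}=\bigcup_{t<t_0}D_t$, (S1) follows.

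The function $u^*(\cdot,t_0)$ is subharmonic. Before the final time it equals $\partial_t^+w(\cdot,t_0)$, a decreasing limit of subharmonic quotients. At the final time it is the upper envelope of an increasing limit of such quotients. Also, $u(\cdot,t_0)$ is harmonic in $D_{t_0}$.

So only the free boundary inequalities in (S2) and (S3) remain. At the test point, normalize $\varphi=0$ and write $D\varphi=-a\nu\ne0$, $\varphi_t=aV$ and $g_0=g(x_0,t_0)$. Put
$$W_h(x)=h^{-2}\big[w(x_0+hx,t_0)-w(x_0+hx,t_0-h)\big],\qquad P(x)=\frac a{2V}(z^-)^2.$$
For $V>0$ and $z>-V$ we have $P=\int_{-1}^0a(Vt-z)_+\,dt$.

*(S2).* Suppose $V>g_0a$. Near $(x_0,t_0)$ we have $u\le\varphi_+$ for $t\le t_0$. So for small $h$, the ball $x_0+hB_{V/2}$ misses $D_{t_0-h}$. On $\bar B_{V/2}$ we then have $W_h\le P+o(1)$, and $\Delta W_h\ge1/g_0-o(1)$ where $W_h>0$.

Choose $x_h\to0$ with $W_h(x_h)>0$. Since $\Delta P\le a/V<1/g_0$, for a small fixed $\beta>0$ the function
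$$W_h-P(\cdot-x_h)-\beta|\cdot-x_h|^2$$
is subharmonic in $\{W_h>0\}\cap B_{V/2}$. For small $h$ it is nonpositive on the boundary of this set, yet positive at $x_h$. This is impossible.

*(S3).* Suppose $V<g_0a$. We have $u(x_0+x,t_0+t)\ge a(Vt-z)_+-o(|x|+|t|)$ for $t\le0$. This persists if $V$ is increased, so we may assume $0<V<g_0a$.

The functions $W_h\ge0$ vanish at $0$ and have bounded Laplacians. By Harnack's inequality, a subsequence converges in $C^1(\bar B_V)$ to a function $W\ge P$ with $W(0)=0$, $DW(0)=0$ and $\Delta W\le1/g_0<a/V$. This contradicts Hopf's lemma for $W-P$ in $B_V\cap\{z<0\}$.

It remains to check the boundary values of the solution in Proposition 3.2(iv). Continuity at $\partial\Omega$ follows from $h_-\le u\le h_+$. By (3.2), $D_t\subset\Omega_0+B_{C\sqrt t}$. So $u(\cdot,t)$ lies between $h_-(\cdot,t)$ and the corresponding harmonic function for $\Omega_0+B_{C\sqrt t}$, both extended by zero. Both tend uniformly to $h_-(\cdot,0)$ as $t\to0$. Uniqueness in (V1) finishes the proof. ∎

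## 4. Concentration and flatness

From now until Section 8 we assume (H1)–(H3). Let $\mathcal F_k$ be generated by the restriction of $g$ to $\{t\le k\}$.

Fix a slope $(a,\nu)$ and a closed unit cube $Q$. For admissible $D$ let
$$\Theta(D,g)=\max_Q\theta,\qquad\Phi(D)=\mathbb E\,\Theta(D,g),$$
where $\theta$ is the arrival time of the half-space solution starting from $D$. Thus $\Theta<t$ exactly when $Q\subset S^g_tD$, for $t>0$.

By Proposition 3.2(iii), $\Theta$ is jointly upper semicontinuous and $S_t^gD$ is jointly continuous in $(D,g)$. This gives all the measurability used below. By uniqueness, the solution up to time $t$ depends only on the medium during $[0,t]$. Both $\Theta$ and $\Phi$ are nonincreasing in $D$, and
$$\Theta(S_k^gD,g_k)=(\Theta(D,g)-k)_+.\tag{4.1}$$

**Lemma 4.1.** *Let $K=\lceil M/m\rceil$. For every admissible $D$ and every integer $j\ge0$,*
$$\Phi(D)-Kj\le\Phi(S_j^MD)\le\Phi(D).\tag{4.2}$$
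*If $D$ is an $\mathcal F_k$-measurable admissible set with deterministic $b,b'$, then*
$$\big|\mathbb E[\Theta(D,g_k)\mid\mathcal F_k]-\Phi(D)\big|\le Kd.\tag{4.3}$$

*Proof.* By (3.4), $S^M_jD\subset S^g_{Kj}D$. So (4.1) gives $\Theta(D,g)\le Kj+\Theta(S_j^MD,g_{Kj})$. Taking expectations proves (4.2).

Similarly, (3.4) and (4.1) give
$$\Theta(S_d^MD,g_{k+d})\le\Theta(D,g_k)\le d+\Theta(D,g_{k+d}).$$
By (H2) and (H3), the conditional expectations of the outer terms are $\Phi(S_d^MD)$ and $d+\Phi(D)$. Now use (4.2). ∎

Let $D_t=S_t^gH_0$. For $y\in\mathbb Z^n$, let $X(y)$ be $\Theta(H_0,g)$ for the cube $Q=y+[0,1]^n$. By (4.1) and (4.3),
$$\big|\mathbb E[X(y)\mid\mathcal F_k]-\min(X(y),k)-\Phi(D_k)\big|\le Kd .$$
Since $D_k\subset D_{k+1}\subset S_1^MD_k$, (4.2) shows that the martingale $\mathbb E[X(y)\mid\mathcal F_k]$ has increments bounded by $2Kd+K+1$. At $k=0$ it is within $Kd$ of $\mathbb EX(y)$. It equals $X(y)$ once $k>(y\cdot\nu+\sqrt n)_+/(ma)$. Azuma's inequality gives
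$$\mathbb P\big(|X(y)-\mathbb EX(y)|\ge\lambda\big)\le C\exp\Big(-\frac{c\lambda^2}{1+(y\cdot\nu+\sqrt n)_+/a}\Big).\tag{4.4}$$

Now take $Q=[0,1]^n$ and define
$$\mu(s)=\Phi(H_{-s}),\qquad\zeta(t)=\zeta_{a,\nu}(t)=\sup\{s:\mu(s)\le t\}\quad(t\ge0).$$
The function $\zeta$ is a deterministic front position. By (H2), $\mathbb EX(y)=\mu(y\cdot\nu)$. The function $\mu$ is nondecreasing, and $s/(Ma)\le\mu(s)\le(s+\sqrt n)_+/(ma)$.

For $s\ge0$ and $j\in\mathbb N$, the set $S_j^gH_{-s-Maj}$ lies in $H_{-s}$, which does not contain $0$. So (4.1) gives $\mu(s+Maj)\ge\mu(s)+j$. These facts imply
$$mat-\sqrt n\le\zeta(t)\le Mat,\qquad0\le\zeta(t')-\zeta(t)\le\sqrt n+Ma(t'-t+1)\quad(t'\ge t).\tag{4.5}$$
By comparison, $\zeta$ is nondecreasing in $a$.

The next lemma rules out a thick, partially wet layer.

**Lemma 4.2.** *There is $C_0$ such that if $x\in D_t$ and $x\cdot\nu>C_0$, then $X(y)<t$ for some $y\in\mathbb Z^n$ with $|y-x|\le C_0$.*

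*Proof.* We have $w\ge0$ and $0\le\Delta w\le1/m$. By Harnack's inequality, $w(\cdot,t)\le C$ on every closed unit cube that contains a zero of $w(\cdot,t)$. Choose $\rho$ with $\rho^2>2nMC$, and let $C_0=\rho+\sqrt n$. By (3.2), some lattice cube meeting $\bar B_\rho(x)$ contains no zero. ∎

**Scales.** From now on, $N$ is a sufficiently large power of $2$, and
$$\eta=\eta_N=N^{-4/9},\qquad\Gamma=N\eta^{-1}\log N,\qquad\ell=aN .$$
Call a slope $a$ *moderate* if $N^{-1/2}\le a\le N^{1/2}$. For moderate $a$,
$$\eta\ell\ge N^{1/18},\qquad\Gamma\ell=o(N^3),\qquad N^{-2}\,\Gamma\ell\le\eta\ell.\tag{4.6}$$
We write $u=a(\xi+O(W))_+$ to mean $a(\xi-CW)_+\le u\le a(\xi+CW)_+$. For the solution starting from $H_0$, we set $u(\cdot,0)=az^-$.

**Proposition 4.3.** *Let $a$ be moderate. With probability at least $1-\exp(-cN^{1/9})$, the half-space solution starting from $H_0$ satisfies*
$$u(x,t)=a\big(\zeta(t)-z+O(\eta\ell)\big)_+\qquad(|x|\le N^3,\ 0\le t\le2N).\tag{4.7}$$

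*Proof.* Let $\lambda=\eta N$, so that $\lambda^2/N=N^{1/9}$. By (4.4), with the stated probability, $|X(y)-\mu(y\cdot\nu)|<\lambda$ for all lattice points with $|y|\le2N^5$ and $y\cdot\nu\le2MaN+C_0$. We claim that then, with $W=C(1+a\lambda)$,
$$H_{\zeta(t)-W}\subset D_t\subset H_{\zeta(t)+W}\quad\text{inside }B_{N^5},\qquad0\le t\le2N.\tag{4.8}$$

Suppose $0\le z<\zeta(t)-W$. By (4.5), $t>\lambda$, and a lattice cube $y+[0,1]^n$ containing $x$ has $y\cdot\nu<\zeta(t-\lambda)$. So $\mu(y\cdot\nu)\le t-\lambda$. Thus $X(y)<t$ and $x\in D_t$.

Conversely, suppose $x\in D_t$ and $z>C_0$. The point $y$ of Lemma 4.2 has $\mu(y\cdot\nu)\le t+\lambda$. So $z\le\zeta(t+\lambda)+C_0<\zeta(t)+W$. The remaining ranges of $z$ are trivial, and (4.8) follows.

Next, $az^-\le u\le az^-+2Ma^2N$ everywhere. Apply the maximum principle to
$$u-a(\zeta+W-z)\ \text{ in }B_{N^5}\cap H_{\zeta+W},\qquad a(\zeta-W-z)-u\ \text{ in }B_{N^5}\cap H_{\zeta-W}.$$
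Each function is at most $Ca^2N$, and is nonpositive on the flat part of the boundary. Seen from $\bar B_{N^3}$, the curved part has harmonic measure at most $CN^{-2}$. So both functions are at most $a$ in $\bar B_{N^3}$. Since $W+1\le C\eta\ell$, this proves (4.7). ∎

By (H2), the translated statement holds for the solution started at any integer time from $y+H_0$, with $y\in\mathbb Z^n$. We call such a solution *flat* when it satisfies the translate of (4.7).

## 5. The effective velocity

### Construction

**Lemma 5.1 (local comparison).** *Let $A\ge1$, and let $N$ be large depending on $A$. Let $1\le\ell\le N^2$, $0<a\le N$, $a'\ge e^\eta a$ and $t_1\le2N$; in this lemma $\ell$ need not equal $aN$. Let $w,w'$ be weak solutions in $B_{\Gamma\ell}\times[0,t_1]$, in the same medium, with*
$$D_0\subset D_0',\qquad u\le a(A\ell-z)_+,\qquad u'\ge a'(-A\ell-z)_+.$$
*Then $w(\cdot,t_1)\le w'(\cdot,t_1)+e^{-N}$ in $B_{2A\ell}$. Moreover, every point of $\overline{D_{t_1}}\cap B_{A\ell}$ is within distance $1$ of $D'_{t_1}$.*

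*Proof.* Put $h=3A\ell/\eta$. Then $u=0$ on $\{z=h\}$. Also $u\le u'$ on $\{z=-h\}$, because $h+A\ell\le e^\eta(h-A\ell)$. So the subharmonic function $J$ of Lemma 3.1 vanishes on the top and bottom of the cylinder $\{|z|\le h,\ |x'|\le\Gamma\ell/2\}$. It is at most $4Nah$ in that cylinder.

Compare $J$ with a multiple of the positive harmonic function $\cos(z/h)\sum_{i=1}^{n-1}\cosh(x_i'/h)$. In $B_h$ this gives
$$J\le CNah\,\exp\Big(-\frac{\Gamma\ell}{2\sqrt n\,h}\Big)=CNah\,\exp\Big(-\frac{N\log N}{6\sqrt nA}\Big)\le e^{-2\Lambda N-N}.$$
The first claim follows.

If $x\in B_{A\ell}$ and $\bar B_1(x)$ misses $D'_{t_1}$, then this ball misses $D_0$, and $w(\cdot,t_1)\le e^{-N}$ on it. By (3.2), $x\notin\overline{D_{t_1}}$. ∎

**Lemma 5.2.** *Let $a$ and $a'=e^\eta a$ be moderate, and let $|\nu-\nu'|\le N^{-2}$. Write $\zeta=\zeta_{a,\nu}$ and $\zeta'=\zeta_{a',\nu'}$. For $s,s'\in\{0,N\}$,*
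$$\zeta(s+N)-\zeta(s)\le\zeta'(s'+N)-\zeta'(s')+C\eta\ell .$$

*Proof.* Let $B$ be a constant to be chosen. Take lattice points $y$ and $y'$ within distance $\sqrt n$ of $-(\zeta(s)+B\eta\ell)\nu$ and $-(\zeta'(s')-B\eta\ell)\nu'$, respectively. Start the solution $u$ of slope $(a,\nu)$ at time $-s$ from $\{(x-y)\cdot\nu<0\}$. Start the solution $u'$ of slope $(a',\nu')$ at time $-s'$ from $\{(x-y')\cdot\nu'<0\}$.

By Proposition 4.3, there is a realization of $g$ for which both are flat. By (4.6), in $B_{\Gamma\ell}\times[0,N]$,
$$u=a\big(\zeta(s+t)-\zeta(s)-B\eta\ell-z+O(\eta\ell)\big)_+,$$
$$u'=a'\big(\zeta'(s'+t)-\zeta'(s')+B\eta\ell-z+O(\eta\ell)\big)_+,$$
with implicit constants independent of $B$. Fix $B$ larger than these constants. Then the wet sets are ordered at time $0$. By (4.5), Lemma 5.1 applies with $A$ depending only on $M$.

The point $(\zeta(s+N)-\zeta(s)-2B\eta\ell)\nu$ is wet for $u$ at time $N$. It is therefore within distance $1$ of $\{z<\zeta'(s'+N)-\zeta'(s')+2B\eta\ell\}$, which proves the lemma. ∎

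Define $r(0)=0$ and
$$r_N(a,\nu)=\frac{\zeta_{a,\nu}(N)}N,\qquad r(a,\nu)=\limsup_{j\to\infty}r_{2^j}(a,\nu).$$
Both $r_N$ and $r$ are nondecreasing in $a$. By (4.5), $ma\le r\le Ma$, and $r_N\ge ma/2$ for moderate $a$.

Since $|\zeta(0)|\le\sqrt n$, adding instances of Lemma 5.2 gives, under its hypotheses,
$$r_N(a,\nu)\le e^{C\eta}r_N(e^\eta a,\nu'),\qquad r_{2N}(a,\nu)\le e^{C\eta}r_N(e^\eta a,\nu),\qquad r_N(a,\nu)\le e^{C\eta}r_{2N}(e^\eta a,\nu).$$
Iterate the last two inequalities, using $\sum_{j\ge0}\eta_{2^jN}\le4\eta_N$, and then use the first. Whenever $e^{\pm5\eta}a$ are moderate and $|\nu-\nu'|\le N^{-2}$, we obtain
$$e^{-C\eta}\,r(e^{-5\eta}a,\nu)\le r_N(a,\nu')\le e^{C\eta}\,r(e^{5\eta}a,\nu).\tag{5.1}$$

### Proof of Theorem 1(a)

*Radial variation.* We show that, for small $\delta>0$,
$$r(e^\delta a,\nu)\le r(a,\nu)+\frac{Ca}{\log(1/\delta)}.\tag{5.2}$$
Unprimed objects refer to the slope $(a,\nu)$, and $S',D',\Theta',\mu',\zeta'$ refer to $(e^\delta a,\nu)$. Put
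$$k=\Big\lfloor\frac{\log(1/\delta)}{2\Lambda}\Big\rfloor,\qquad s(t)=t+\frac\delta\Lambda\big(e^{2\Lambda t}-1\big).$$
On $[0,k]$ we have $\delta+\Lambda(s-t)=\delta e^{2\Lambda t}\le1$. Hence
$$\frac{ds}{dt}=1+2\delta e^{2\Lambda t}\ge e^{\delta+\Lambda(s-t)},\qquad s(k)\le k+1.$$
By (3.3), if $u$ is a half-space solution of slope $a$, then $e^\delta u(x,s(t))$ is a supersolution of slope $e^\delta a$ on $[0,k]$. So $S'^{\,g}_kD\subset S^g_{k+1}D$ for every medium and every admissible $D$.

Let $D'_t=S'^{\,g}_tH_{-b}$ and $\Theta'=\Theta'(H_{-b},g)$. The last inclusion and (4.1) give
$$\Theta(D'_{ik},g_{ik})\le k+1+\Theta\big(D'_{(i+1)k},\,g_{(i+1)k+1}\big).$$
Apply (4.3) at the times $ik$ and $(i+1)k+1$. This yields
$$\Phi(D'_{ik})-\mathbb E\big[\Phi(D'_{(i+1)k})\mid\mathcal F_{ik}\big]\le(k+C)\,\mathbf 1_{\{\Theta'\ge ik\}}.$$
The indicator may be inserted because $\Phi(D'_{ik})=0$ when $\Theta'<ik$. Taking expectations and summing over $i\ge0$,
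$$\mu(b)\le(1+C/k)\,\mu'(b)+k+C\qquad\text{for all }b .$$
Thus $\zeta'(t)\le\zeta((1+C/k)t+k+C)$. Divide by $t=2^j$, let $j\to\infty$, and use (4.5). This proves (5.2).

*General variation.* Let $|q|,|q'|\le A$. We may assume that $\delta=|q-q'|$ is small depending on $A$. Choose $N$ with $\delta^{-1/4}\le N<2\delta^{-1/4}$.

If $|q|\le2N^{-1/2}$, then $r(q)-r(q')\le2MN^{-1/2}$. Otherwise the directions of $q$ and $q'$ differ by at most $N^{-2}$, and $|q|\le e^\eta|q'|$. Then (5.1) and (5.2) give
$$r(q)\le e^{C\eta}\,r(e^{11\eta}q')\le r(q')+\frac{CA}{\log N}.$$
Exchanging $q$ and $q'$ completes the proof. ∎

In particular, $r$ is continuous, so Section 2 applies to (1.2).

### A finite-scale version of Lemma 2.1

Fix an $N^{-2}$-net of the unit sphere with at most $CN^{2n}$ points. Consider the half-space solutions with direction in this net and moderate slope in $e^{\eta\mathbb Z}$, started from all lattice points $(y,k)$ with $|y|+|k|\le2N^6$. Let $\mathcal G_N$ be the event that all of them are flat. There are polynomially many in $N$, so
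$$\mathbb P(\mathcal G_N^c)\le C\exp(-cN^{1/9}).\tag{5.3}$$

**Proposition 5.3.** *There is $C_1\ge1$ such that the following holds on $\mathcal G_N$. Let $2N^{-1/2}\le a\le N^{1/2}/2$, $0<V\le4Ma$ and $|x_0|+|t_0|\le N^6$. Let $u$ be the pressure of a weak solution in $B_{\Gamma\ell}(x_0)\times[t_0-2N,t_0]$. The inequalities below are assumed for $|x|<\Gamma\ell$ and $-2N<t\le0$.*

*(i) If $x_0\in\overline{D_{t_0}}$ and $u(x_0+x,t_0+t)\le a(Vt-z+\eta\ell)_+$, then $V\le e^{C_1\eta}\,r(e^{C_1\eta}a,\nu)$.*

*(ii) If $x_0\notin D_{t_0}$ and $u(x_0+x,t_0+t)\ge a(Vt-z-\eta\ell)_+$, then $V\ge e^{-C_1\eta}\,r(e^{-C_1\eta}a,\nu)$.*

*Proof.* Let $k=\lfloor t_0\rfloor-N$ and $N'=t_0-k\in[N,N+1)$. Restart the given solution at time $k$. Choose $\nu'$ in the net with $|\nu-\nu'|\le N^{-2}$. Choose $a'\in e^{\eta\mathbb Z}$, lying in $[e^\eta a,e^{2\eta}a]$ in case (i) and in $[e^{-2\eta}a,e^{-\eta}a]$ in case (ii).

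Start the solution $u'$ of slope $(a',\nu')$ at time $k$, from a lattice point within distance $\sqrt n$ of $x_0+(-VN'\pm B\eta\ell)\nu'$. The upper sign is used in case (i). By flatness and (4.6),
$$u'(x_0+x,k+t)=a'\big(\zeta'(t)-VN'\pm B\eta\ell-z+O(\eta\ell)\big)_+\qquad(|x|<\Gamma\ell,\ 0\le t\le N').$$
For a large constant $B$, inside $B_{\Gamma\ell}(x_0)$ we have $D_k\subset D'_k$ in case (i) and $D'_k\subset D_k$ in case (ii). So Lemma 5.1 applies, with the roles of the two solutions exchanged in case (ii).

In case (i), $x_0$ is within distance $1$ of $D'_{t_0}$. So $VN'\le\zeta'(N')+C\eta\ell$.

In case (ii), $w(x_0,t_0)=0$. Hence $u'(x_0,t_0-1)\le w'(x_0,t_0)\le e^{-N}$, and so $\zeta'(N'-1)\le VN'+C\eta\ell$.

By (4.5), these inequalities give $V\le r_N(a',\nu')+C\eta a$ and $V\ge r_N(a',\nu')-C\eta a$, respectively. Now apply (5.1). ∎

## 6. Proof of Theorem 1(b) and (c)

By (5.3) and the Borel–Cantelli lemma, there is an almost surely finite $N_*$ such that $\mathcal G_N$ holds for all dyadic $N\ge N_*$. Take the least such $N_*$ above the deterministic thresholds of Sections 4 and 5, and put $\varepsilon_*=N_*^{-16/3}$. It has the tail stated in Theorem 1.

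Given $\varepsilon\le\varepsilon_*$, choose $N$ with $\varepsilon^{-3/16}\le N<2\varepsilon^{-3/16}$. Then $\mathcal G_N$ holds, and
$$\varepsilon\asymp\eta^{12},\qquad N=\eta^{-9/4}.$$
Put $\delta=10C_1\eta$.

**Proposition 6.1.** *There is $C_2$, depending on the data, such that the following holds if $\varepsilon\le\varepsilon_*$ is small depending on the data. Suppose that*
$$\sigma\ge C_2\eta,\qquad\psi(x,t+\sigma)-\psi(x,t)\ge C_2\big(\eta+\omega(7\eta)\big)\quad\text{on }\partial\Omega\times[0,T-\sigma].\tag{6.1}$$
*Let $(u_1,u_2)$ be $(u^\varepsilon,u)$ or $(u,u^\varepsilon)$. Then $u_1(x,t)\le u_2(x,e^\delta t+\sigma)$ whenever $e^\delta t+\sigma\le T$.*

*Proof.* **Step 1: ordered sets give ordered pressures.** Let $\Omega'=\{\xi\in\Omega:\operatorname{dist}(\xi,\partial\Omega)>4\eta\}$. Let $|p|,|p'|\le3\eta$, $t>0$ and $t+\sigma\le t'\le T$. Suppose that
$$\xi\in\Omega',\quad(\xi+p,t)\in\Sigma(u_1)\quad\Longrightarrow\quad u_2(\xi+p',t')>0.\tag{6.2}$$
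We claim that
$$e^\delta u_1^*(\xi+p,t)\le u_2(\xi+p',t')\qquad(\xi\in\Omega').\tag{6.3}$$
By (V2) and (6.2), the positive part of the difference is subharmonic in $\Omega'$. It has bounded support, and it vanishes on $\partial\Omega'$ by (2.1) and (6.1). So it is zero.

**Step 2: first contact.** Define
$$P(s)=T\eta^{-2}(s-\eta)_+^2,\qquad\tau(x,t,y)=e^\delta t+\sigma+2P(|x-y|/2).$$
Call $(x,t,y)$ a *contact* if $(x,t)\in\Sigma(u_1)$, $y\in\overline\Omega$, $\tau(x,t,y)\le T$ and $u_2(y,\tau(x,t,y))=0$.

If there is no contact, the proposition follows from Step 1 with $p=p'=0$, together with (2.1) and (6.1) in $\Omega\setminus\Omega'$. So suppose that contacts exist. They form a compact set. Choose one, $(x_1,t_1,x_2)$, with $t_1$ minimal. Put $t_2=\tau(x_1,t_1,x_2)$ and $\rho=|x_1-x_2|/2$.

Since $t_2\le T$, we have $\rho<2\eta$. We also have $t_1>\eta$. Otherwise (V3) would place $x_2$ in $\Omega_0+B_{C\eta}$, where $u_2(\cdot,\sigma)>0$ if $C_2$ is large. Since $x_2\notin\Omega_0$, a ball of fixed radius about $x_2$ lies in $\Omega'$.

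Finally, $\rho\ge\eta$. Otherwise (S1) would give $(x,t)\in\Sigma(u_1)$ with $t<t_1$ and $|x-x_2|<2\eta$, and $(x,t,x_2)$ would be an earlier contact.

Choose coordinates centered at the midpoint, so that $x_1=-\rho\nu$ and $x_2=\rho\nu$. The balls $B^1=B_\rho(x_1)$ and $B^2=B_\rho(x_2)$ are tangent at $0$.

**Step 3: a harmonic function between the two solutions.** Define
$$\mathcal A_1=\{(p,t):|p|\le3\eta,\ 0<t<t_1,\ e^\delta t+P(|p|)\le e^\delta t_1+P(\rho)\},$$
$$\mathcal A_2=\{(p',t'):|p'|\le3\eta,\ t'\le t_2,\ t'-P(|p'|)\ge t_2-P(\rho)\}.$$
For $(p,t)\in\mathcal A_1$ and $(p',t')\in\mathcal A_2$, convexity and monotonicity of $P$ give
$$\tau(\xi+p,t,\xi+p')\le e^\delta t+\sigma+P(|p|)+P(|p'|)\le t'.$$
By the minimality of $t_1$ and the monotonicity of $u_2$ in time, (6.2) holds. Hence so does (6.3).

Let $Z$ be the upper semicontinuous envelope of $\sup_{\mathcal A_1}u_1^*(\cdot+p,t)$. It is bounded and subharmonic in $\Omega'$, and it equals this supremum almost everywhere.

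If $\xi\in B^2$, then $(x_2-\xi,t_2)\in\mathcal A_2$. Since $u_2(x_2,t_2)=0$, (6.3) gives $Z=0$ in $B^2$. A radial harmonic barrier then gives $Z\le C\eta^{-1}\operatorname{dist}(\cdot,B^2)$ in $B_{4\rho}(x_2)$. Outside $B^1$ we have $\operatorname{dist}(\xi,B^2)\le|\xi|^2/\rho$. Therefore
$$Z(\xi)\le C|\xi|^2/\eta^2\qquad(\xi\notin B^1,\ |\xi|\le2\rho).\tag{6.4}$$

If $\xi\in B^1$, then (S1) gives $(x,t)\in\Sigma(u_1)$ with $0<t<t_1$ and $|x-\xi|<\rho$. Thus $(x-\xi,t)\in\mathcal A_1$. By (6.2), each function $u_2(\cdot+p',t')$ with $(p',t')\in\mathcal A_2$ is positive in $B^1$, hence superharmonic there. It dominates $e^\delta Z$ almost everywhere in $B^1$, and then everywhere by the mean value inequalities.

Let $h$ be the least harmonic majorant of $Z$ in $B^1$, which is the Poisson integral of $Z|_{\partial B^1}$. Then
$$Z\le h\le e^{-\delta}u_2(\cdot+p',t')\quad\text{in }B^1,\qquad(p',t')\in\mathcal A_2.\tag{6.5}$$

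**Step 4: expansion of $h$.** Rescale temporarily so that $\rho=1$. By (6.4),
$$h(\xi)=c_n\big(-2\,\xi\cdot\nu-|\xi|^2\big)\int_{\partial B^1}\frac{Z(y)}{|\xi-y|^n}\,dy,\qquad0\le Z(y)\le C|y|^2.$$
Let $a_0=2c_n\int_{\partial B^1}Z(y)|y|^{-n}\,dy$, so that $0\le a_0\le C$. The region $|y|\le2|\xi|$ contributes $O(|\xi|^2)$ to $h(\xi)$ and $O(|\xi|)$ to $a_0$. On the rest of the sphere, $\big||\xi-y|^{-n}-|y|^{-n}\big|\le C|\xi||y|^{-n-1}$.

Integrating and scaling back, we find $a_0\in[0,C/\eta]$ such that
$$|h(\xi)+a_0\,\xi\cdot\nu|\le E(|\xi|)\quad(\xi\in B^1,\ |\xi|\le\eta/10),\qquad E(s)=C(s/\eta)^2\log(\eta/s).$$

Put $a=\max(a_0,\eta/(8MT))$, so that $c\eta\le a\le C/\eta$. Outside $B^1\cup B^2$ we have $|\xi\cdot\nu|\le|\xi|^2/(2\rho)$. Combine this with (6.4) and (6.5), and enlarge the constant in $E$. For all $|\xi|\le\eta/10$ and $(p',t')\in\mathcal A_2$ we get
$$Z(\xi)\le\big(-a\,\xi\cdot\nu+E(|\xi|)\big)_+,\qquad u_2(\xi+p',t')\ge e^\delta\big(-a_0\,\xi\cdot\nu-E(|\xi|)\big)_+.\tag{6.6}$$

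We need three numerical facts. For small $\varepsilon$,
$$\varepsilon N\eta^{-4}=o(\delta),\qquad\varepsilon\Gamma aN=o(\eta),\qquad E(3\varepsilon\Gamma aN)\le a\cdot\varepsilon\eta aN.\tag{6.7}$$
The first holds because $\varepsilon N\eta^{-4}\asymp\eta^{23/4}$. The second holds because $\varepsilon\Gamma aN\le C\eta^{11/2}\log N$. The third reduces to $C\varepsilon\Gamma^2N\log N\le\eta^3$, and the left side is of order $\eta^{13/4}(\log N)^3$.

**Step 5: the speed of $u_1$.** Let $V_0=1/P'(\rho)\in[\eta/(2T),\infty]$ and $V_1=\min(e^{\delta/2}V_0,3Ma)$. For $0\le s\le2\varepsilon N$, the first fact in (6.7) gives
$$P(\rho+V_1s)-P(\rho)\le e^{\delta/2}s+T\eta^{-2}V_1^2s^2\le e^\delta s .$$
So $(-(\rho+V_1s)\nu,t)\in\mathcal A_1$ for $0<t<t_1-s$. By (6.6) and left-continuity in time, for $|x|\le2\varepsilon\Gamma aN$,
$$u_1(x_1+x,t_1-s)\le Z(x+V_1s\nu)\le\big(a(-V_1s-z)+E(|x|+V_1s)\big)_+.$$

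If $u_1=u$, apply Lemma 2.1(i).

If $u_1=u^\varepsilon$, apply Proposition 5.3(i) to $\varepsilon^{-1}u^\varepsilon(\varepsilon\,\cdot,\varepsilon\,\cdot)$, written in the original coordinates. This is the pressure of a weak solution by Proposition 3.3. The hypotheses follow from (6.7), $t_1>\eta$, $c\eta\le a\le C/\eta$ and $1/\varepsilon\le N^{16/3}$.

In both cases,
$$V_1\le e^{C_1\eta}\,r(e^{C_1\eta}a,\nu)\le2Ma.\tag{6.8}$$
It follows that $V_1=e^{\delta/2}V_0$. Then $a\ge V_0/(2M)\ge\eta/(4MT)$, and so $a=a_0$.

**Step 6: the speed of $u_2$.** Let $V_2=e^{\delta/4}V_0\le2Ma$. For $0\le s\le2\varepsilon N$,
$$P(\rho)-P(\rho-V_2s)\ge e^{\delta/4}s-T\eta^{-2}V_2^2s^2\ge s .$$
So $((\rho-V_2s)\nu,t_2-s)\in\mathcal A_2$. By (6.6), for $|x|\le2\varepsilon\Gamma aN$,
$$u_2(x_2+x,t_2-s)\ge e^\delta\big(a(-V_2s-z)-E(|x|+V_2s)\big)_+ .$$
Also $u_2(x_2,t_2)=0$. Lemma 2.1(ii) or Proposition 5.3(ii), applied with slope $e^\delta a$, gives
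$$V_2\ge e^{-C_1\eta}\,r(e^{\delta-C_1\eta}a,\nu).$$
Since $\delta=10C_1\eta$ and $r$ is nondecreasing in $a$,
$$V_1=e^{\delta/4}V_2\ge e^{3C_1\eta/2}\,r(e^{C_1\eta}a,\nu).$$
This contradicts (6.8). So there is no contact. ∎

**Conclusion of the proof.** If $C_2$ is large, (6.1) implies $e^\delta t+\sigma\le t+2\sigma$ for $t\le T$. So (6.1) implies (1.3) with $2\sigma$ in place of $\sigma$.

Since $\psi$ is continuous and strictly increasing in time, every fixed $\sigma>0$ satisfies (6.1) for small $\varepsilon$. Under the hypotheses of (c), $\sigma=C\eta^\gamma\le C\varepsilon^{\gamma/12}$ satisfies it. This proves (1.3) in both (b) and (c).

The consequences stated in (b) follow from (1.3). Suppose $(x,t)$ is on the free boundary of $u_1$ and $t<T-\sigma$. Then $(x,t+\sigma)\in\Sigma(u_2)$ and $u_2(x,(t-\sigma)_+)=0$. So the segment between these two points meets the free boundary of $u_2$.

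Finally, $u$ is lower semicontinuous and left-continuous in time. Letting $\sigma\to0$ in (1.3) shows that the lower and upper half-relaxed limits of $u^\varepsilon$ on $\{t<T\}$ are $u$ and $u^*$. This gives uniform convergence on compact sets where $u=u^*$. ∎

## 7. Periodic media: proof of Theorem 2

If $g$ is deterministic and periodic, then $X(y)=\mu(y\cdot\nu)$ for all $y$. The proof of (4.8), with $\lambda=1$, gives
$$H_{\zeta(t)-W}\subset D_t\subset H_{\zeta(t)+W}\quad\text{in }\mathbb R^n,\text{ for all }t\ge0,\qquad W=C(1+a).$$
Restart the solution at an integer time $j$ and compare it with lattice translates of the original solution. This gives $|\zeta(j+k)-\zeta(j)-\zeta(k)|\le C(1+a)$ for integers $j,k\ge0$. Hence $|\zeta(t)-r(q)t|\le C(1+a)$, where $q=-a\nu$. By the Phragmén–Lindelöf principle,
$$u(x,t)=a\big(r(q)t-z+O(1+a)\big)_+\qquad\text{in }\mathbb R^n\times[0,\infty).\tag{7.1}$$

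Let $\bar r$ be the effective velocity of [P]. It satisfies $\bar r^*(q)\le\bar r_*(\lambda q)$ for $\lambda>1$, where the stars denote semicontinuous envelopes [P, Theorem 1.2]. We use [P, Proposition 4.7] in the following form. Suppose solutions of (1.1) on a cylinder are nondecreasing in time and converge locally uniformly, and their initial supports lie in that of the limit. Then the limit is a viscosity solution for the law $V=\bar r(Du)$.

By Proposition 3.3 and (7.1), this applies to $\varepsilon u(x/\varepsilon,t/\varepsilon)$. The limit is $as_+$, where $s=r(q)t-z$. For $\lambda>1$, test it from above with $\lambda as-s^2$ and from below with $as/\lambda+s^2$. This gives $\bar r_*(q/\lambda)\le r(q)\le\bar r^*(\lambda q)$, and therefore
$$r(q/\lambda^2)\le\bar r(q)\le r(\lambda^2q).$$
Since $r$ is continuous, $\bar r=r$.

Now let $g=1+\operatorname{dist}(x_1-t,\mathbb Z)$ and $\nu=e_1$. The half-space solution has pressure $a(t+Y(t)-x_1)_+$, where
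$$Y'=a-1+a\operatorname{dist}(Y,\mathbb Z),\qquad Y(0)=0.$$
For $a=1$ we get $Y\equiv0$. For $a>1$, $Y$ crosses each unit interval in time
$$2\int_0^{1/2}\frac{dy}{a-1+ay}=\frac2a\log\frac{3a-2}{2a-2}.$$
The formula in Theorem 2 follows from (7.1). ∎

## 8. Ergodicity is not enough: proof of Theorem 3

Take $\Omega=\{|x|>1\}$, $\Omega_0=B_2$, $\psi=1+t$ and $T=1$. Put $\rho_0(t)=3+t$ and $\rho_1(t)=\frac32+10t$.

**Barriers.** Let $|(y,s)|\le1/100$, $i\in\{0,1\}$ and $0\le t\le1$. Let $v_i(\cdot,t)$ be harmonic in $B_{\rho_i(t-s)}(y)\setminus\bar B_1$, equal to $\psi$ on $\partial B_1$, and zero on and outside the outer sphere. It is nondecreasing in $t$. By Hopf's lemma and boundary estimates, $1/C_n\le|Dv_i|\le C_n$ on the outer sphere, with $C_n\ge1$ depending only on $n$.

In polar coordinates about $y$, one sees that $\int_0^tv_i$ satisfies (3.1) with $\kappa=|Dv_i|/\rho_i'$. Set $m=1/C_n$ and $M=10C_n$. Then $v_0$ gives a weak supersolution in any medium equal to $m$ on its free boundary. Likewise, $v_1$ gives a weak subsolution in any medium equal to $M$ on its free boundary.

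The initial ball of $v_0$ contains $B_2$, and that of $v_1$ is contained in $B_2$. Apply Lemma 3.1 and Proposition 3.3; here $J$ has bounded support and vanishes on $\partial\Omega$. If the medium $g(\cdot/\varepsilon,\cdot/\varepsilon)$ is of the first kind, then $u^\varepsilon\le v_0$. If it is of the second kind, then $u^\varepsilon\ge v_1$. On
$$O=\{5<|x|<6\}\times(\tfrac12,1)$$
we have $v_0=0$ and $v_1\ge c>0$.

**The medium.** Let $R_k=2^{k^2}$ for $k\ge1$. Let $\Pi_k$ be independent Poisson processes on $\mathbb R^{n+1}$ of intensity $R_k^{-n-1}$. A *trap of level $k$* is a translate, by a point of $\Pi_k$, of the hypersurface
$$R_k\cdot\{(x,t):|x|=\rho_i(t),\ -\tfrac1{10}\le t\le2\},\qquad i\equiv k\pmod2 .$$
The probability that some trap of level $j$ meets a given ball of radius $\varrho$ is at most $C\varrho/R_j$. So the family of all traps is almost surely locally finite.

Let $A$ be the set of points that lie on a trap of even level and are at distance greater than $1$ from all traps of higher level. Define
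$$g=m+(M-m)\min\{1,\operatorname{dist}(\cdot,A)\}.$$
This field satisfies (H1). It is a translation-equivariant function of a marked Poisson process. So it is $\mathbb R^{n+1}$-stationary and mixing.

**Failure of convergence.** Let $E_k$ be the event that $\Pi_k$ meets $B_{R_k/100}$. These events are independent and have the same positive probability. So almost surely $E_k$ occurs for infinitely many even $k$ and infinitely many odd $k$.

The probability that a trap of level greater than $k$ meets $B_{100R_k}$ is at most $C\sum_{j>k}R_k/R_j$. This is summable in $k$, so almost surely it happens for only finitely many $k$.

Take a large $k$ for which $E_k$ occurs. The corresponding trap lies in $B_{30R_k}$, far from all traps of higher level. If $k$ is even, the trap lies in $A$, so $g=m$ on it. If $k$ is odd, the trap is at distance at least $1$ from $A$, so $g=M$ on it.

With $\varepsilon=1/R_k$, the barriers give $u^\varepsilon=0$ on $O$ for such even $k$, and $u^\varepsilon\ge c$ on $O$ for such odd $k$. ∎

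## References

- [AC] S. Armstrong, P. Cardaliaguet, *Stochastic homogenization of quasilinear Hamilton–Jacobi equations and geometric motions*, J. Eur. Math. Soc. 20 (2018); arXiv:1504.02045.
- [ACS] S. Armstrong, P. Cardaliaguet, P. Souganidis, *Error estimates and convergence rates for the stochastic homogenization of Hamilton–Jacobi equations*, J. Amer. Math. Soc. 27 (2014); arXiv:1206.2601.
- [BL] Y. Bakhtin, L. Li, *Weakly mixing smooth planar vector field without asymptotic directions*, arXiv:1808.05544; *Strongly mixing smooth planar vector field without asymptotic directions*, arXiv:1903.02733.
- [C] L. Caffarelli, *The obstacle problem revisited*, J. Fourier Anal. Appl. 4 (1998).
- [CL] P. Cardaliaguet, O. Ley, *Some flows in shape optimization*, Arch. Ration. Mech. Anal. 183 (2007).
- [DSZ] A. Davini, R. Saona, B. Ziliotto, *Stochastic homogenization of HJ equations: a differential game approach*, arXiv:2406.18404.
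- [EJ] C. Elliott, V. Janovský, *A variational inequality approach to Hele-Shaw flow with a moving boundary*, Proc. Roy. Soc. Edinburgh Sect. A 88 (1981).
- [GK] A. Gorodetski, V. Kleptsyn, *Log Hölder continuity of the rotation number*, arXiv:2410.15462.
- [IM] H. Ibrahim, R. Monneau, *On the rate of convergence in periodic homogenization of scalar first-order ordinary differential equations*, SIAM J. Math. Anal. 42 (2010).
- [Ke] H. Kesten, *On the speed of convergence in first-passage percolation*, Ann. Appl. Probab. 3 (1993).
- [K1] I. Kim, *Uniqueness and existence results on the Hele-Shaw and the Stefan problems*, Arch. Ration. Mech. Anal. 168 (2003).
- [K2] I. Kim, *Homogenization of the free boundary velocity*, Arch. Ration. Mech. Anal. 185 (2007).
- [K3] I. Kim, *Error estimates on homogenization of free boundary velocities in periodic media*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).
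- [KM] I. Kim, A. Mellet, *Homogenization of a Hele-Shaw problem in periodic and random media*, Arch. Ration. Mech. Anal. 194 (2009).
- [P] N. Požár, *Homogenization of the Hele-Shaw problem in periodic spatiotemporal media*, Arch. Ration. Mech. Anal. 217 (2015); arXiv:1305.4079. Numbering follows the arXiv version.
- [PP] I. Palupi, N. Požár, *An efficient numerical method for estimating the average free boundary velocity in an inhomogeneous Hele-Shaw problem*, arXiv:1808.03044.
- [PV] N. Požár, G. T. T. Vu, *Long-time behavior of the one-phase Stefan problem in periodic and random media*, arXiv:1702.07119.
- [TZ1] O. Turanova, Y. P. Zhang, *A Hele-Shaw problem with interior and free boundary oscillation: well-posedness and homogenization*, arXiv:2508.13441.
- [TZ2] O. Turanova, Y. P. Zhang, *Well-posedness of a Hele-Shaw problem in general dimensions*, arXiv:2607.20395.
- [Z] B. Ziliotto, *Stochastic homogenization of nonconvex Hamilton–Jacobi equations: a counterexample*, Comm. Pure Appl. Math. 70 (2017); arXiv:1512.06375.
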